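# The three forms of the Hamilton–De Donder–Weyl equations: a proof by counting vertical arguments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Echeverría-Enríquez, Muñoz-Lecanda and Román-Roy showed that the Hamiltonian equations of a first-order field theory can be written equivalently with jet fields, connections or multivector fields. We prove this equivalence without coordinates and without writing down the field equations. The key step is to count the vertical arguments of a form. We also show that every critical section is an integral section of a globally defined solution of the three equations. The original wording asks that this solution be integrable everywhere, and we show by example that this is impossible in general.

## 1. Setting and statement

All objects are smooth. Let $\tau:P\to M$ be a fibre bundle with vertical bundle $V=\ker T\tau$. Let $m=\dim M$, and let $\omega$ denote both a volume form on $M$ and its pullback to $P$. Let $\Theta$ be an $m$-form on $P$ and put $\Omega=-d\Theta$. We assume:

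> **(V)** $\Omega$ vanishes whenever three of its arguments are vertical.

The *Hamiltonian systems* of [1] are the case where $P=J^{1*}E$ is the multimomentum bundle. In natural coordinates $(x^\mu,y^A,p_A^\mu)$, with $1\le A\le N$ and $\omega=d^mx$,

$$
\Omega=-dp_A^\mu\wedge dy^A\wedge d^{m-1}x_\mu+dH\wedge d^mx,
\qquad d^{m-1}x_\mu=i(\partial/\partial x^\mu)\,d^mx .
$$

In the notation of [1], $\Omega=\Omega^\nabla_h$ and $H=\mathrm H+p^\mu_A\Gamma^A_\mu$. Condition (V) holds because each term contains at least $m-1$ factors $dx^\mu$. No regularity of $H$ is assumed.

A section $\psi$ over an open set $U\subset M$ is *critical* if $\int\psi^*\Theta$ is stationary under the flow of every vertical vector field $Z$ with compact support in $\tau^{-1}(U)$. The integral is taken over a compact subset of $U$ containing $\tau(\operatorname{supp}Z)$. This is the Hamilton–Jacobi principle of [1], as made precise in [9, §3.2].

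A *horizontal plane* at $z\in P$ is a complement $D$ of $V_z$ in $T_zP$. The objects in the theorem are three ways of specifying such a plane.

* **A 1-jet** $\mathcal Y$ at $z$ is the differential $\lambda$ of a section through $z$, that is, a linear right inverse of $T_z\tau$. Its plane is $\operatorname{im}\lambda$. By definition,
$$(i(\mathcal Y)\Omega)(u_1,\dots,u_m)=\Omega(\lambda u_1,\dots,\lambda u_m,\,\cdot\,).$$

* **A connection form** at $z$ is the projector $h=\lambda\circ T_z\tau$ onto $D$ along $V_z$. By definition,
$$(i(h)\Omega)(w_0,\dots,w_m)=\sum_{j=0}^m\Omega(w_0,\dots,hw_j,\dots,w_m).$$

* **A transverse decomposable $m$-vector** is $X=X_1\wedge\dots\wedge X_m$ with $\omega(X)\ne0$, taken up to a nonzero factor. Its plane is the span of the $X_\mu$. Up to a sign convention,
$$i(X)\Omega=\Omega(X_1,\dots,X_m,\,\cdot\,).$$

Letting $z$ vary, a jet field, a connection, and a class of transverse locally decomposable multivector fields each specify a horizontal distribution. Every horizontal distribution gives all three; the normalization $\omega(X)=1$ makes $X$ globally defined.

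In each language, an *integral section* is a local section tangent to the distribution. *Integrable* means that an integral section passes through every point.

**Theorem.** *Assume* (V).

**(a)** *For every horizontal plane, the following equations are equivalent:*

$$
\text{(1)}\ \ i(\mathcal Y)\Omega=0,\qquad
\text{(2)}\ \ i(h)\Omega=(m-1)\Omega,\qquad
\text{(3)}\ \ i(X)\Omega=0 .
$$

**(b)** *A section is critical if and only if its tangent planes satisfy these equations. In particular, an integrable jet field, connection or transverse multivector field satisfies its equation if and only if all its integral sections are critical.*

**(c)** *For a Hamiltonian system, the equations have solutions defined on all of $P$, depending locally on $N(m^2-1)$ arbitrary functions. The critical sections $M\to P$ are exactly the global integral sections of these solutions.*

### Relation to the original statement

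The main theorem of [1] is its Theorem 2. It says that the critical sections are the integral sections of an *integrable* solution of (1), of (2), or of (3).

Parts (a) and (b) show that these three conditions on a section are equivalent and imply criticality. They also show that every foliation by critical sections arises from such a solution. This includes everything that the proof in [1] establishes. The last sentence of (b) is the form in which the authors, with de León, later restated the result [9, §3.3].

The wording in [1] can also be read as asserting that *each single* critical section belongs to a solution that is integrable on all of $P$. That assertion is false, even locally (§4). Part (c) is the valid converse: the solution is defined and satisfies its equation on all of $P$, and it is integrable along the given section. Part (c) also contains Theorem 3 of [1].

## 2. Previous proofs and what is new

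The proof in [1] quotes the variational characterization of critical sections. It also quotes a lemma on integrable jet fields and the correspondence with multivector fields (see [2]). For equation (2) it appeals to a coordinate computation, referring to Saunders [3] and to de León, Marín-Solano and Marrero [4].

The simplest later treatments I know are the following.

* **Equations (1) and (3).** De León, Marín-Solano, Marrero, Muñoz-Lecanda and Román-Roy prove their equivalence by linear algebra [7, Proposition 1]. The same paper uses condition (V), the splitting of $\Omega$ by bidegree, and, up to sign, the covector $\varepsilon$ below. Vitagliano [8] also uses this splitting.

* **The variational step.** The argument by Cartan's formula and Stokes' theorem is classical. It is written out in [9, §3.2] and [10, Theorem 1]. Both then pass to multivector fields in coordinates.

* **Equation (2).** The proofs I know expand $i(h)\Omega$ in coordinates and compare coefficients with the field equations. See [5, §2.6] for the Lagrangian version and [6, Theorem 3] for a locally conformal Hamiltonian version. For this step, [9] refers back to [1].

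The new step is the treatment of (2). We observe that the operator $i(h)-(m-1)$ multiplies the part of $\Omega$ with $k$ vertical arguments by $2-k$. This is a short step from the splitting in [7], but I have not found it used for this purpose.

Combined with the two known intrinsic arguments, which are reproved below, it removes every coordinate expansion from the equivalence theorem. The proof of (a) and (b) uses no auxiliary connection and no field equations. It also explains the constant $m-1$ and shows that (V) is the exact hypothesis needed.

We also settle the converse. In [10], the multivector field attached to a critical section is constructed only along that section, whereas (c) gives a solution on all of $P$. In the $k$-symplectic and $k$-contact settings, [11] and [12, Remark 4.5] caution that a solution need not belong to an integrable $k$-vector field. Section 4 gives explicit hyperregular counterexamples in the setting of [1].

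## 3. Proof

Given a horizontal plane $D$ at $z$, choose a basis $e_1,\dots,e_m$ of $D$ with $\omega(e_1,\dots,e_m)=1$, and put

$$
\varepsilon=\Omega(\,\cdot\,,e_1,\dots,e_m)\in T_z^*P .
$$

This covector does not depend on the basis chosen. It vanishes on $D$, so it is zero if and only if it vanishes on $V_z$.

**Proof of (a).** Any wedge product of $m$ vectors of $D$ is a multiple of $e_1\wedge\dots\wedge e_m$. So (1) and (3) both say that $\varepsilon=0$.

By multilinearity, it suffices to test (2) on tuples $w=(w_0,\dots,w_m)$ with $k$ entries in $V_z$ and the other $m+1-k$ entries in $D$. The projector $h$ kills the former and fixes the latter. Hence $(i(h)\Omega)(w)=(m+1-k)\,\Omega(w)$, that is,

$$
\big(i(h)\Omega-(m-1)\Omega\big)(w)=(2-k)\,\Omega(w). \tag{4}
$$

The right side vanishes for $k=0$ because $\dim D=m$, for $k=2$ because of the factor, and for $k\ge3$ by (V). Only $k=1$ remains, and there (2) says that $\varepsilon$ vanishes on $V_z$. ∎

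**Proof of (b).** Form $\varepsilon$ from the tangent planes of a section $\psi$. Then $\psi^*i(Z)\Omega=\varepsilon(Z)\,\omega$ for every vector field $Z$. If $Z$ is vertical and compactly supported over the domain of $\psi$, Cartan's formula and Stokes' theorem give the first variation:

$$
\int\psi^*L_Z\Theta
=\int d\,\psi^*i(Z)\Theta-\int\psi^*i(Z)\Omega
=-\int\varepsilon(Z)\,\omega .
$$

This is zero if $\varepsilon=0$. Conversely, suppose $\varepsilon(v)>0$ for a vertical vector $v$ at some point of $\psi$. Extend $v$ to a vertical field and multiply by a nonnegative bump function of small support around that point. The resulting first variation is nonzero.

The last sentence of (b) follows because every plane of an integrable distribution is tangent to an integral section. ∎

This completes the proof of the equivalence theorem. Only part (c) uses the explicit form of $\Omega$.

**Proof of (c).** In a natural chart, write

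$$
e_\mu=\frac{\partial}{\partial x^\mu}+F^A_\mu\frac{\partial}{\partial y^A}+G^\nu_{A\mu}\frac{\partial}{\partial p_A^\nu}.
$$

For every 1-form $\alpha$ we have $(\alpha\wedge d^{m-1}x_\mu)(e_1,\dots,e_m)=\alpha(e_\mu)$. Therefore

$$
\varepsilon\Big(\frac{\partial}{\partial p^\mu_A}\Big)=\frac{\partial H}{\partial p_A^\mu}-F^A_\mu,
\qquad
\varepsilon\Big(\frac{\partial}{\partial y^A}\Big)=\frac{\partial H}{\partial y^A}+G^\mu_{A\mu}. \tag{5}
$$

Thus $\varepsilon=0$ prescribes $F$ and the traces of the $N$ matrices $G_A=(G^\nu_{A\mu})$. Their trace-free parts are arbitrary, which gives $N(m^2-1)$ free functions.

Glue local solutions $h_a$ with a partition of unity: $h=\sum_a\rho_ah_a$. This is a connection form, because a convex combination of right inverses of $T\tau$ is a right inverse. It satisfies (2), because $i(h)\Omega$ is linear in $h$.

Now let $\psi:M\to P$ be critical. Its image is closed, so we can cover $P$ by natural charts $W$ that either miss $\psi(M)$ or satisfy $\psi(\tau(W))\subset W$. In charts of the first kind, take any solution. In charts of the second kind, take the solution for which $G_A(z)$ has the same trace-free part as the matrix $\partial_\mu(p_A^\nu\circ\psi)$ at $\tau(z)$.

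By (b), the tangent planes of $\psi$ also have the prescribed $F$ and the prescribed traces. So these local solutions are tangent to $\psi$, and hence so is the glued solution. Conversely, every integral section of a solution is critical by (b). ∎

**Remark 1.** Identity (4) holds for every $(m+1)$-form. It shows that, in general, (2) holds at $z$ if and only if $\varepsilon=0$ and (V) holds at $z$. So (V) cannot be weakened at any point where (3) has a solution.

**Remark 2.** Condition (V) passes to subbundles, and it holds for the Poincaré–Cartan form of any first-order Lagrangian. Parts (a) and (b) therefore apply unchanged to the restricted Hamiltonian systems of [1, §6] and to the De Donder equations on $J^1E$.

## 4. The solution in (c) cannot be required to be integrable

For $m=1$, every horizontal distribution is integrable, so (c) gives the strongest reading of [1, Theorem 2]. That reading already fails for $m=2$.

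**Proposition.** *There is a hyperregular Hamiltonian system that has a global critical section, but for which (1)–(3) have no integrable solution on any nonempty open subset of $P$.*

*Proof.* Let $M$ be $\mathbb R^2$ or the torus $\mathbb R^2/\mathbb Z^2$. Let $E=M\times\mathbb R^2$ and

$$
H=p^1_1p^2_2-p^2_1p^1_2+\tfrac12(y^1)^2 .
$$

This is the Legendre transform of $v^1_1v^2_2-v^1_2v^2_1-\frac12(y^1)^2$, a quadratic Lagrangian of the type considered in [1, §8]. Its Legendre map is a linear isomorphism on each fibre, so the system is hyperregular.

By (b) and (5), the zero section is critical, and every local critical section satisfies

$$
\partial_2y^2=p^1_1,\qquad
\partial_1y^2=-p^2_1,\qquad
\partial_1p^1_1+\partial_2p^2_1=-y^1 .
$$

Substituting the first two equations into the third gives $y^1=0$. So all critical sections lie in one hypersurface. By (b), an integrable solution on an open set would give a critical section through every point of that set, which is impossible. ∎

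Positivity of the Hamiltonian does not restore the global statement. Consider the free scalar field on the round sphere $S^2$, with $H=\frac12|p|^2$. The equations are $p=\operatorname{grad}y$ and $\operatorname{div}p=0$, so every global critical section has $y$ constant and $p=0$.

Suppose the zero section were a leaf of an integrable solution defined near it. By Reeb's local stability theorem [13, §2.3], a compact simply connected leaf has a neighbourhood that is a union of compact leaves. Each of these leaves covers $S^2$, so it is a global section, and it is critical by (b). The whole neighbourhood would then lie in $\{p=0\}$, a contradiction.
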